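\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{com}{Comment}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathcal{G}}

\title{Transversality along summable critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Levin. A rational function with $r$
summable critical points, other than a flexible Latt\`es map, lies in an
$r$-dimensional manifold of maps such that, in every direction, the parameter
derivative of one of the $r$ orbits is asymptotic to a non-zero multiple of its
dynamical derivative. The proof needs no hypothesis on the $\omega$-limit sets
of the critical points, and it applies to polynomials as well.
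\end{abstract}

\section{Introduction}

A critical point $c$ of a rational function $f$ is {\it summable}, or
{\it weakly expanding}, if the reciprocals of the spherical derivatives of the
iterates $f^n$ at $v=f(c)$ have a finite sum. When the orbit of $c$ stays in the
plane, this reads
\begin{equation}\label{summ}
\sum_{n=0}^\infty\frac{1+|f^n(v)|^2}{|(f^n)'(v)|}<\infty .
\end{equation}
In particular, no point of the orbit of $v$ is critical. The function $f$ is
{\it exceptional} if it is a flexible Latt\`es map, that is, the quotient by
$\tau\sim-\tau$ of a map $\tau\mapsto a\tau+\tau_0$ of a complex torus, with $a$
an integer. We prove the following.

\begin{theo}\label{main}
Let $f$ be a non-exceptional rational function of degree $d\ge2$ with $p'$
distinct critical points. Let $c_1,\dots,c_r$ be summable ones among them, put
$v_j=f(c_j)$, and choose the coordinate so that their forward orbits lie in $\C$.
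Denote by $X_f$ the set of rational functions of degree $d$ near $f$ that have
$p'$ distinct critical points, with the same multiplicities as those of $f$.
There are complex manifolds $f\in\Lambda\subset\Lambda_f\subset X_f$, with
$\dim\Lambda=r$ and $\dim\Lambda_f=p'$, such that:

(a) each map in $X_f$ is M\"obius conjugate to a map in $\Lambda_f$;

(b) if $f_t=f+tu+O(|t|^2)$ is a family in $\Lambda$ with $u\ne0$, and $c_j(t)$ is
the critical point of $f_t$ near $c_j$, then the limits
\begin{equation}\label{limit}
\lim_{m\to\infty}\frac{\frac{d}{dt}\big|_{t=0}f_t^m(c_j(t))}{(f^{m-1})'(v_j)}
=\sum_{n=0}^\infty\frac{u(f^n(c_j))}{(f^n)'(v_j)},\qquad 1\le j\le r,
\end{equation}
exist, and at least one of them is not zero.

If $f$ and all its critical points are real, the manifolds and the conjugacies
can be chosen real.
\end{theo}

This is Theorem~1 of Levin's paper~\cite{Le14} with one hypothesis removed. There,
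the set $K=\bigcup_j\omega(c_j)$ is assumed to be a {\it C-compact}: every
continuous function on $K$ is a uniform limit of functions holomorphic near $K$.
Here $K$ is arbitrary and may be the whole sphere. The same is therefore true in
the usual application to instability.

\begin{coro}\label{active}
If $c$ is a summable critical point of a non-exceptional rational function $f$,
there is a holomorphic family $f_t\in X_f$, $f_0=f$, such that the sequence
$t\mapsto f_t^m(c(t))$ is not normal at $t=0$.
\end{coro}

Statement (b) goes back to Tsujii~\cite{Ts} for real quadratic maps and to
Levin~\cite{Le02} for unicritical polynomials. Instability was obtained, under
various additional conditions, by Makienko~\cite{Ma} and Avila~\cite{Av}; see
also~\cite{CM}. Astorg~\cite{As} gave a shorter proof of a form of Levin's theorem
within Epstein's deformation theory, assuming the C-compact condition or the
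absence of invariant line fields. Later Levin~\cite{Le20} pointed out that these
arguments leave out the case when $K$ contains the boundary of a Herman ring. He
treated that case under a second approximation hypothesis, on the closures of the
rings. As far as we know, the statement without any hypothesis on $K$ is new.

Like the earlier proofs, ours uses the Ruelle (pushforward) operator
$$T_fH(x)=\sum_{f(w)=x}\frac{H(w)}{f'(w)^2}.$$
It has three components.

{\bf (i)} A linear relation between the $r$ series in~(\ref{limit}) is evaluated
on a few explicit vectors $u$. This produces an integrable fixed point $H$ of
$T_f$, as in~\cite{Le02,Le14}. It also shows that some $c_j$ is a density point
of the set $\{H\ne0\}$.

{\bf (ii)} The fixed point defines a random backward orbit. Since $f$ is not
injective near $c_j$, this orbit really branches. A weighted version of the
counting argument of Lyubich~\cite{Ly} and Freire--Lopes--Ma\~n\'e~\cite{FLM}
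shows that, with positive probability, it follows inverse branches defined on one
fixed slit plane.

{\bf (iii)} By summability, the poles of $H$ fade away when $H$ is pulled back by
these branches. The limit is a holomorphic function with the same argument as
$H$. This forces $H$ to be rational, which is the classical case settled by
Thurston~\cite{DH}.

The density statement in (i), together with (ii) and (iii), replaces the
classification of Fatou components, rational approximation and the analysis of
Herman rings. No Teichm\"uller theory and no special coordinates on $X_f$ are
needed. Apart from elementary analysis, we quote two facts. The first is that $f$
has infinitely many repelling periodic points. The second is Birkhoff's theorem:
if $(x_n)$ is a stationary random sequence and $\varphi$ is bounded and
measurable, then $\frac1n\sum_{k=1}^n\varphi(x_k)$ converges almost surely, and
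the limit has the same expectation as $\varphi(x_0)$.

Section~\ref{rat} reduces Theorem~\ref{main} to a statement of linear
independence, which is proved in Section~\ref{partb}. Polynomials are treated in
Section~\ref{poly}. Throughout, $d\sigma$ is the Lebesgue measure on the plane.

\section{Rational functions}\label{rat}

\subsection{Local spaces of rational maps}\label{spaces}

Let $c_1,\dots,c_{p'}$ be the critical points of $f$ and $m_1,\dots,m_{p'}$ their
multiplicities. Conjugate $f$ so that $\infty$ is not fixed and lies on no
critical orbit. Only countably many points have to be avoided, so the conjugacy
can be taken real when $f$ is real. Then $f=P/Q$ with $Q$ monic of degree $d$,
$\deg P\le d$ and $Q(c_j)\ne0$. Moreover $f'=W/Q^2$, where $W$ has degree $2d-2$
and vanishes to order $m_j$ at $c_j$.

The coefficients of $P$ and $Q$ are local coordinates on the space of rational
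functions of degree $d$. A variation $(\dot P,\dot Q)$ changes $f$ by
$u=(\dot PQ-P\dot Q)/Q^2$. Since $P,Q$ are coprime and $\deg\dot Q<d$, this
correspondence is injective. By a count of dimensions, the tangent space at $f$ is
$$U=\{\tilde P/Q^2:\ \tilde P\text{ is a polynomial of degree at most }2d\}.$$
The next fact is well known; the proof is essentially that of~\cite{LSS}.

\begin{prop}\label{local}
$X_f$ is a complex manifold of dimension $p'+3$, on which the critical points are
holomorphic functions. Its tangent space at $f$ is
$$V=\{u\in U:\ u(z)-u(c_j)=O((z-c_j)^{m_j})\ \text{ as }z\to c_j,\ \ 1\le j\le p'\}.$$
\end{prop}

\begin{proof}
For $g$ near $f$, let $c_j(g)$ be the zero of $g^{(m_j)}$ near $c_j$. It is
simple, hence holomorphic in $g$. The set $X_f$ is given by the $2d-2-p'$
equations $g^{(k)}(c_j(g))=0$, $1\le k<m_j$. As $f^{(k+1)}(c_j)=0$, their
differentials at $f$ are the functionals $u\mapsto u^{(k)}(c_j)$. These are
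independent on $U$ by Hermite interpolation.
\end{proof}

\subsection{Main result}\label{mainres}

For $1\le j\le r$ put
$$L_j(u)=\sum_{n=0}^\infty\frac{u(f^n(c_j))}{(f^n)'(v_j)},\qquad
S_j(\xi)=\sum_{n=0}^\infty\frac{\xi(f^n(v_j))}{(f^n)'(v_j)} .$$
For rational functions $\xi,\eta$, a shift of the index gives
\begin{equation}\label{shift}
L_j(\xi\circ f)=S_j(\xi),\qquad L_j(f'\eta)=(f'\eta)(c_j)+S_j(\eta).
\end{equation}
These identities hold term by term, so absolute convergence of one side implies
that of the other.

\begin{theo}\label{indep}
(a) For $u\in V$ the series $L_j(u)$ converges absolutely, and~(\ref{limit})
holds for every family $f_t$ in $X_f$ with tangent vector $u$ at $f$.

(b) If $f$ is not exceptional, then $L_1,\dots,L_r$ are linearly independent
on $V$.
\end{theo}

\begin{proof}[Proof of Part (a)]
Since $|\tilde P|\le C(|P|^2+|Q|^2)$, we have $|u|\le C(1+|f|^2)$, and convergence
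follows from~(\ref{summ}). Let $w_m=\frac{d}{dt}|_{t=0}f_t^m(c_j(t))$. By the
chain rule, $w_1=u(c_j)$ and $w_{m+1}=u(f^m(c_j))+f'(f^m(c_j))\,w_m$. Hence
$w_m/(f^{m-1})'(v_j)$ is the sum of the first $m$ terms of $L_j(u)$.
\end{proof}

Part (b) is proved in Section~\ref{partb}.

\begin{proof}[Proof of Theorem~\ref{main}]
The recursion just used is valid in any coordinate in which the orbit of $c_j$ is
finite. A M\"obius change $M$ between two such coordinates multiplies each term
of $L_j(u)$ by $M'(v_j)$. So we may use the normalization of
Subsection~\ref{spaces}.

The directions of M\"obius conjugation form the subspace
$$V_0=\{\xi\circ f-f'\xi:\ \xi\text{ is a polynomial of degree at most }2\}\subset V.$$
If $\xi\circ f=f'\xi$, then $\xi$ vanishes on every repelling cycle in the plane,
so $\xi=0$. Thus $\dim V_0=3$. By~(\ref{shift}), each $L_j$ vanishes on $V_0$.
Choose a complement $V_1$ of $V_0$ in $V$; it has dimension $p'$. By
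Theorem~\ref{indep}(b), the map $(L_1,\dots,L_r)$ sends $V_1$ onto $\C^r$. Hence it
is injective on some $r$-dimensional subspace $V_2\subset V_1$.

In the space of coefficients, a linear projection onto $V$ is a chart of $X_f$
centered at $f$. Let $\Lambda_f$ and $\Lambda$ correspond to $V_1$ and $V_2$ in
this chart. The map $(M,g)\mapsto M\circ g\circ M^{-1}$ from
$\mathrm{PSL}_2(\C)\times\Lambda_f$ to $X_f$ has an invertible differential at
$(\mathrm{id},f)$. So it is locally biholomorphic, which gives (a). In (b) we have
$u\in V_2\setminus\{0\}$, so some $L_j(u)$ is not zero.

In the real case, complex conjugation of the coefficients preserves $X_f$, $V$ and
$V_0$, and commutes with each $L_j$. Choose $V_1$, $V_2$ and the projection real.
Then the real points of $\Lambda_f$ and $\Lambda$ form manifolds of real dimensions
$p'$ and $r$. The local biholomorphism commutes with complex conjugation, so a
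real map in $X_f$ comes from a real pair $(M,g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{active}]
Take $r=1$ and let $f_t$ parametrize $\Lambda$. By~(\ref{limit})
and~(\ref{summ}), the spherical derivative of $t\mapsto f_t^m(c(t))$ at $t=0$
tends to infinity with $m$.
\end{proof}

\section{Part (b) of Theorem~\ref{indep}}\label{partb}

\subsection{Wolff--Denjoy series}

Consider a series
\begin{equation}\label{wd}
H(x)=\sum_n\frac{\alpha_n}{x-b_n},\qquad \sum_n|\alpha_n|<\infty,
\end{equation}
where the points $b_n\in\C$ need not be distinct. For every disk $B$ of radius
$\rho$ and every $b$ we have $\int_B|x-b|^{-1}d\sigma\le2\pi\rho$. So the series
converges absolutely almost everywhere and in $L^1_{loc}$, and
\begin{equation}\label{loc}
\int_B|H|\,d\sigma\le2\pi\rho\sum_n|\alpha_n| .
\end{equation}
Call $\beta(c)=\sum_{b_n=c}\alpha_n$ the {\it residue} of $H$ at $c$. The first
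part of the next lemma is a form of Browder's lemma~\cite{Br}.

\begin{lem}\label{series}
(1) For every $c\in\C$, the mean value of $|(x-c)H(x)-\beta(c)|$ over the disk
$|x-c|<\rho$ tends to $0$ as $\rho\to0$.

(2) Suppose that no $b_n$ equals $c$, that $\sum|\alpha_n||b_n-c|^{-m}<\infty$,
and that the numbers $M_k=\sum\alpha_n(b_n-c)^{-k}$, $1\le k\le m$, are not all
zero. Then $c$ is a Lebesgue density point of $\{H\ne0\}$.

(3) If $\sum|\alpha_n||b_n|^2<\infty$ and $\sum\alpha_n=\sum\alpha_nb_n=0$, then
$H$ is integrable on $\C$.
\end{lem}

\begin{proof}
(1) The function is at most $\sum_{b_n\ne c}|\alpha_n|\,|x-c|/|x-b_n|$. The mean
value of each ratio $|x-c|/|x-b_n|$ is at most $2$ and tends to $0$. Apply
dominated convergence.

(2) Take the least $k$ with $M_k\ne0$. The identity
$$\frac1{x-b}=-\sum_{i=1}^k\frac{(x-c)^{i-1}}{(b-c)^i}+\frac{(x-c)^k}{(b-c)^k(x-b)}$$
gives
$$\frac{H(x)}{(x-c)^{k-1}}=-M_k+(x-c)\sum_n\frac{\alpha_n(b_n-c)^{-k}}{x-b_n}.$$
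By (1), the last term tends to $0$ in mean at $c$.

(3) Since $\frac1{x-b}=\frac1x+\frac b{x^2}+\frac{b^2}{x^2(x-b)}$, we have
$H(x)=\sum\frac{\alpha_nb_n^2}{x^2(x-b_n)}$. On $|x|>1$, the function
$|x|^{-2}|x-b|^{-1}$ is at most $|x-b|^{-1}$ where $|x-b|\le1$, and at most
$|x|^{-3}+|x-b|^{-3}$ elsewhere. So its integral over $|x|>1$ is bounded uniformly
in $b$. On $|x|\le1$ use~(\ref{loc}).
\end{proof}

\subsection{Fixed points of the Ruelle operator}

In this subsection $f$ is any rational function of degree $d\ge2$, with no
normalization at infinity, and $c_1,\dots,c_r$ are summable critical points whose
orbits lie in $\C$. Given $a_1,\dots,a_r\in\C$, put
\begin{equation}\label{H}
H(x)=\sum_{j=1}^r\sum_{k=0}^\infty\frac{a_j}{(f^k)'(v_j)}\,\frac1{x-f^k(v_j)} .
\end{equation}
This is a series of the form~(\ref{wd}).

\begin{prop}\label{fixed}
Suppose that $H$ is integrable on $\C$, that $T_fH=H$ almost everywhere, and that
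some critical point $c\in\C$ of $f$ is a density point of $\{H\ne0\}$. Then $f$ is
exceptional.
\end{prop}

\begin{proof}
{\it Step 1: weights.} By a change of variables,
$$\int|H|\,d\sigma=\int|T_fH|\,d\sigma
\le\int\sum_{f(w)=x}\frac{|H(w)|}{|f'(w)|^2}\,d\sigma_x=\int|H|\,d\sigma .$$
So equality holds in the triangle inequality almost everywhere: all terms of
$T_fH(x)$ are non-negative multiples of their sum $H(x)$. In other words, there is
a measurable function $\theta$ with values in $[0,1]$ such that
\begin{equation}\label{theta}
H(w)=\theta(w)\,f'(w)^2\,H(f(w)),\qquad\sum_{f(w)=x}\theta(w)=1 .
\end{equation}
(Over the zeros of $H$ put $\theta=1/d$.) Images and preimages of null sets under
$f$ are null, so these relations hold off a completely invariant null set, which
we ignore. With $\theta_n=\prod_{k=0}^{n-1}\theta\circ f^k$ we get
\begin{equation}\label{thetan}
H(w)=\theta_n(w)\,(f^n)'(w)^2\,H(f^n(w)).
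\end{equation}

Let $\mu$ be the probability measure proportional to $|H|\,d\sigma$. Near $c$
there is a conformal map $s$ with $f\circ s=f$ whose only fixed point is $c$.
Since $c$ is a density point of $\{H\ne0\}$, the set of $w\ne c$ with $H(w)\ne0$
and $H(s(w))\ne0$ has positive area. On this set
$\theta(w)\le1-\theta(s(w))<1$. Therefore
\begin{equation}\label{positive}
\int(1-\theta)\,d\mu>0 .
\end{equation}

{\it Step 2: a random backward orbit.} Pick $x_0$ with distribution $\mu$. Given
$x_n$, let $x_{n+1}$ be the point $w\in f^{-1}(x_n)$ with probability $\theta(w)$.
By~(\ref{theta}) and a change of variables, $x_1$ has distribution $\mu$ too, so
this Markov chain is stationary. Given $x_0$, the probability that $x_n$ is a
specified point $w\in f^{-n}(x_0)$ equals $\theta_n(w)$.

We have $\theta_n(x_n)=\prod_{k=1}^n\theta(x_k)\le
\exp\bigl(-\sum_{k=1}^n(1-\theta(x_k))\bigr)$. By Birkhoff's theorem
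and~(\ref{positive}), there is $\lambda\in(0,1)$ such that the events
$$E_N=\{\theta_n(x_n)\le\lambda^n\text{ for all }n\ge N\}$$
increase to an event of positive probability. Fix $N\ge1$ so large that
\begin{equation}\label{N}
\Pr(E_N)>2d\sum_{n\ge N}\lambda^n .
\end{equation}

{\it Step 3: inverse branches on a slit plane.} Let $Z$ consist of $\infty$ and
the critical values of $f$, so that $\#Z<2d$. Put $Z_N=\bigcup_{0\le n<N}f^n(Z)$.
Let $D$ be the plane with closed rays removed, one from each finite point of
$Z_N$, all in the same direction. Choose the direction so that the rays contain
none of the countably many points $f^k(v_j)$ lying outside $Z_N$. Then $D$ is a
simply connected domain of full measure.

A {\it branch of order $n$} is a holomorphic map $g$ from $D$ to the sphere with
$f^n\circ g=\mathrm{id}$. Branches are injective. Two branches of the same order
have disjoint images unless they coincide, because $f^n$ is locally injective on
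the image of a branch. Define families $\G_n$ of branches that omit $Z$, starting
from $\G_0=\{\mathrm{id}\}$. Each $g\in\G_{n-1}$ omits the critical values, so it
lifts under $f$ to $d$ branches of order $n$. Put a lift into $\G_n$ if it omits
$Z$, and {\it reject} it otherwise. By disjointness, fewer than $2d$ branches of
each order $n$ are rejected. None is rejected if $n<N$, since then $D$ does not
meet $f^n(Z)$.

Let $A_n$ be the event that $x_0\in D$ and $x_n=g(x_0)$ for some $g\in\G_n$. These
events decrease, and $\Pr(A_0)=1$. So the functions
$$\psi_n(x)=\Pr(A_n\mid x_0=x)=\sum_{g\in\G_n}\theta_n(g(x))$$
decrease to a limit $\psi$ with $0\le\psi\le1$. On $A_{n-1}\setminus A_n$ we have
$n\ge N$ and $x_n=g(x_0)$ for a rejected branch $g$. Given $x_0$, there are fewer
than $2d$ such points, and those compatible with $E_N$ have probability at most
$\lambda^n$ each. By~(\ref{N}),
\begin{equation}\label{survive}
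\int\psi\,d\mu=\Pr\Bigl(\bigcap_nA_n\Bigr)\ge\Pr(E_N)-2d\sum_{n\ge N}\lambda^n>0 .
\end{equation}

{\it Step 4: $\psi H$ is holomorphic in $D$.} By~(\ref{thetan}),
$$\psi_nH=\sum_{g\in\G_n}(H\circ g)\,(g')^2 .$$
Substitute the series~(\ref{H}) on the right. The result converges in
$L^1_{loc}(D)$, because each $g$ maps $D$ conformally into $\C$. Consider one term
$\alpha/(x-b)$ of~(\ref{H}), with $b=f^k(v_j)$ and $\alpha=a_j/(f^k)'(v_j)$. The
function $\alpha\,(g')^2/(g-b)$ is holomorphic in $D$ unless $b\in g(D)$, which
happens for at most one $g\in\G_n$. In that case it has a single simple pole, at
$f^n(b)$, with residue
$$\alpha\,g'(f^n(b))=\frac{\alpha}{(f^n)'(b)}=\frac{a_j}{(f^{k+n})'(v_j)} .$$
Let $R_n$ be the sum of all these principal parts. It is a series of the
form~(\ref{wd}), and the moduli of its coefficients add up to at most
$$\sum_{j=1}^r|a_j|\sum_{k\ge n}\frac1{|(f^k)'(v_j)|},$$
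which tends to $0$ by summability. By~(\ref{loc}), $R_n\to0$ in $L^1_{loc}$.

Limits of holomorphic functions in $L^1_{loc}$ are holomorphic. Hence
$\psi_nH-R_n$ is holomorphic in $D$, and so is its limit $h=\psi H$ (after a change
on a null set). By~(\ref{survive}), $h\not\equiv0$. Thus $h\ne0$ almost
everywhere, and $H$ is almost everywhere a positive multiple of $h$.

{\it Step 5: $H$ is rational.} Suppose that $H$ has a residue $\beta\ne0$ at a
point $b\in D$. The holomorphic function $(x-b)h(x)/\beta$ vanishes at $b$, but
not identically. So its real part is negative in a small sector with vertex $b$.
The same holds for $(x-b)H(x)/\beta$, hence $|(x-b)H(x)-\beta|\ge|\beta|$ almost
everywhere in the sector. This contradicts Lemma~\ref{series}(1). By the choice
of the rays, all non-zero residues of $H$ therefore lie in the finite set $Z_N$.
So $H$ is a non-zero rational function.

{\it Step 6: the rational case.} This is Thurston's argument~\cite{DH}, included
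for completeness. By~(\ref{theta}), $\theta$ is now rational and real-valued,
hence constant, and equal to $1/d$. The quadratic differential $q=H\,dz^2$
satisfies $f^*q=d\cdot q$. Being integrable, it has only simple poles on the
sphere. Comparing orders gives
$$\operatorname{ord}_wq+2=(\deg_wf)\,(\operatorname{ord}_{f(w)}q+2).$$
If $q$ had zeros, each zero of maximal order would have $d$ distinct preimages,
all of them zeros of that order. This is impossible for a finite set. So $q$ has
no zeros and four simple poles. The Riemann surface of $\sqrt q$ is then a torus
$\C/\Gamma$, on which $\sqrt q=d\tau$ and the deck involution is
$\tau\mapsto-\tau$. Since $f^*q=d\cdot q$, the map $f$ lifts to a map of the torus
that multiplies $d\tau$ by $a=\sqrt d$, that is, to $\tau\mapsto a\tau+\tau_0$. A
real number $a$ with $a\Gamma\subset\Gamma$ is an integer. So $f$ is exceptional.
\end{proof}

\subsection{Proof of Part (b) of Theorem~\ref{indep}}\label{test}

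Suppose that $L=\sum_{j=1}^ra_jL_j$ vanishes on $V$ and that $a_i\ne0$ for some
$i$. Define $H$ by~(\ref{H}), write it in the form~(\ref{wd}), and put
$S(\xi)=\sum_ja_jS_j(\xi)=\sum_n\alpha_n\xi(b_n)$. We apply~(\ref{shift}) to three
kinds of vectors in $V$. Each kind gives one hypothesis of
Proposition~\ref{fixed}.

\medskip
{\bf (1)} The functions $f'$ and $zf'$ belong to $V$. Hence $S(1)=S(z)=0$.
By~(\ref{summ}) and Lemma~\ref{series}(3), $H$ is integrable.

\medskip
{\bf (2)} Let $x\in\C$ be neither $f(\infty)$ nor a critical value, and put
$$\xi(z)=\frac1{x-z},\qquad
\eta(z)=\sum_{f(y)=x}\frac1{f'(y)^2\,(y-z)},\qquad u=\xi\circ f-f'\eta .$$
(This is the computation of $T_f$ on the Cauchy kernel from~\cite{LSY,Le14}, read
as a tangent vector.) At each preimage $y$ of $x$, both $\xi\circ f$ and $f'\eta$
have a simple pole with residue $-1/f'(y)$, so these poles cancel. Thus $Q^2u$ is
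a polynomial. As $u$ is bounded at infinity, $u\in U$. Since $\xi$ is holomorphic
at the critical values and $\eta$ at the critical points, $u\in V$. For almost
every $x$, the series for $H$ converges absolutely at $x$ and at its preimages,
and then
$$0=L(u)=S(\xi)-S(\eta)=H(x)-T_fH(x).$$

{\bf (3)} Let $\eta$ be the principal part of $1/f'$ at $c_i$. It is a polynomial
in $1/(z-c_i)$ of degree $m_i$, without constant term. The function
$u=f'\eta=W\eta/Q^2$ lies in $U$. It equals $1+O((z-c_i)^{m_i})$ near $c_i$, and
$O((z-c_j)^{m_j})$ near every other critical point $c_j$. So $u\in V$, and
$$0=L(u)=a_i+S(\eta).$$
The series $S(\eta)$ converges absolutely, by Theorem~\ref{indep}(a)
and~(\ref{shift}). Hence $\sum|\alpha_n||b_n-c_i|^{-m_i}<\infty$. Moreover,
$S(\eta)=-a_i\ne0$ is a linear combination of the numbers $M_1,\dots,M_{m_i}$ of
Lemma~\ref{series}(2), taken at $c=c_i$. By that lemma, $c_i$ is a density point of
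$\{H\ne0\}$.

\medskip
By Proposition~\ref{fixed}, $f$ is exceptional. This proves
Theorem~\ref{indep}(b), and with it Theorem~\ref{main}. \qed

\section{Polynomials}\label{poly}

Let $f$ be a monic centered polynomial of degree $d\ge2$ with $p$ distinct finite
critical points $c_1,\dots,c_p$. Let $\Pi_f$ be the set of nearby monic centered
polynomials with the same multiplicities of critical points. The same argument
gives Theorem~2 of~\cite{Le14}.

\begin{theo}
$\Pi_f$ is a $p$-dimensional manifold, with the critical values $v_1,\dots,v_p$ as
local coordinates. If $c_1,\dots,c_r$ are summable, then~(\ref{limit}) holds for
every family in $\Pi_f$, and the $r\times p$ matrix
$\bigl(L_j(\partial f/\partial v_k)\bigr)$ has rank $r$.
\end{theo}

\begin{proof}
Let $U$ now be the space of polynomials of degree at most $d-2$, and define $V$ as
before, using the finite critical points. The proofs of Proposition~\ref{local}
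and Theorem~\ref{indep}(a) apply, and show that $\Pi_f$ is a manifold with tangent
space $V$. Since $\sum m_j=d-1$, Hermite interpolation shows that the
differentials $u\mapsto u(c_k)$ of the critical values form a basis of the dual
of $V$.

Suppose that a non-trivial combination $L$ of $L_1,\dots,L_r$ vanishes on $V$. The
vectors in {\bf (2)} and {\bf (3)} of Subsection~\ref{test} are polynomials of
degree at most $d-2$, so they lie in $V$. In {\bf (1)} use instead the vectors $1$
and $f-zf'/d$ of $V$. By~(\ref{shift}) they give $S(1)=0$ and $(1-1/d)S(z)=0$.
Proposition~\ref{fixed} then says that $f$ is exceptional, which a polynomial never
is.
\end{proof}

\begin{com}
As the $L_j$ vanish on $V_0$, Theorem~\ref{indep}(b) gives rank $r$ on every
submanifold of $X_f$ transversal to the conjugacy class of $f$, in any
coordinates. The paper~\cite{Le14} also contains refinements in which a parabolic
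fixed point, or the multipliers of non-repelling cycles, are controlled as well.
They are not part of Theorem~\ref{main}, and we do not treat them here.
\end{com}

\begin{thebibliography}{FLM}

\bibitem[As]{As} M. Astorg, Summability condition and rigidity for finite type
maps. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 399--423;
arXiv:1602.05172.

\bibitem[Av]{Av} A. Avila, Infinitesimal perturbations of rational maps.
Nonlinearity 15 (2002), 695--704.

\bibitem[Br]{Br} A. Browder, Point derivations on function algebras. J. Funct.
Anal. 1 (1967), 22--27.

\bibitem[CM]{CM} C. Cabrera and P. Makienko, On automorphic measures, Lyapunov
exponents, and instability of rational maps. arXiv:2606.10007.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological
characterization of rational functions. Acta Math. 171 (1993), 263--297.

\bibitem[FLM]{FLM} A. Freire, A. Lopes and R. Ma\~n\'e, An invariant measure for
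rational maps. Bol. Soc. Brasil. Mat. 14 (1983), 45--62.

\bibitem[Le1]{Le02} G. Levin, On an analytic approach to the Fatou conjecture.
Fund. Math. 171 (2002), 177--196.

\bibitem[Le2]{Le14} G. Levin, Perturbations of weakly expanding critical orbits.
In: Frontiers in Complex Dynamics, Princeton Univ. Press, 2014; arXiv:1111.6270.

\bibitem[Le3]{Le20} G. Levin, Fixed points of the Ruelle--Thurston operator and
the Cauchy transform. arXiv:2002.03430.

\bibitem[LSS]{LSS} G. Levin, W. Shen and S. van Strien, Transversality for
critical relations of families of rational maps: an elementary proof. In: New
Trends in One-Dimensional Dynamics, Springer Proc. Math. Stat. 285 (2019),
201--220.

\bibitem[LSY]{LSY} G. Levin, M. Sodin and P. Yuditskii, Ruelle operators with
rational weights for Julia sets. J. Anal. Math. 63 (1994), 303--331.

\bibitem[Ly]{Ly} M. Lyubich, Entropy properties of rational endomorphisms of the
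Riemann sphere. Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem[Ma]{Ma} P. Makienko, Remarks on the Ruelle operator and the invariant
line fields problem: II. Ergodic Theory Dynam. Systems 25 (2005), 1561--1581.

\bibitem[Ts]{Ts} M. Tsujii, A simple proof for monotonicity of entropy in the
quadratic family. Ergodic Theory Dynam. Systems 20 (2000), 925--933.

\end{thebibliography}

\end{document}
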